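# Normal Approximation of Eigenvectors and Spectral Tests under Low-Degree Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li proved that, once noise is added, low-degree hardness against the Gaussian orthogonal ensemble (GOE) defeats every eigenvalue test, while a single eigenvector may still reveal the planted distribution. Under the relabeling symmetry required in Hopkins' low-degree conjecture, their example needs order $\log n$ eigenvectors. This leaves open whether one eigenvector, or a few, can have any power. We prove that they cannot. Any fixed number of eigenvectors are asymptotically Haar distributed in total variation and independent of the whole spectrum. An advantage of $n^{o(1)}$ at degree $\omega(\log n)$ suffices. When the advantage vanishes, no test based on all the eigenvalues and boundedly many eigenvectors succeeds, whatever its running time.

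## 1. Introduction

The low-degree method is a standard way to predict computational thresholds in high-dimensional testing; see Kunisky, Wein and Bandeira (2022). It rests on a conjecture of Hopkins (2018). Roughly, if a planted distribution is invariant under relabeling the indices, and polynomials of degree $(\log n)^{1+\Omega(1)}$ cannot tell it from the null, then no efficient test can do so after noise is added. Counterexamples to several general formulations are known (Holmgren and Wein, 2021; Buhai et al., 2025). It is therefore important to know which tests are provably ruled out.

Hsieh et al. (2026) began a systematic study of this question and singled out spectral methods as an open problem. Chen and Li (2026) solved the eigenvalue part for the GOE null: vanishing advantage at degree $C\log n$ makes the noisy spectrum close to the GOE spectrum in total variation. They also constructed low-degree hard distributions that are detected by a single eigenvector. Those distributions are not relabeling invariant. With invariance imposed, their construction requires at least $C\log n$ eigenvectors. The commonest spectral procedures, such as principal component analysis, use the eigenvalues and a few eigenvectors. In the symmetric setting of the conjecture, neither result covers them.

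In random matrix theory, finitely many projections of the eigenvectors of deformed ensembles are known to be asymptotically Gaussian (Bourgade, Huang and Yau, 2017; Benigni, 2020). Such results do not control a test that inspects all $n$ entries, and that control is our goal.

Let $\mathbb Q_n$ be the GOE law, with density proportional to $\exp(-n\operatorname{tr}W^2/4)$. Let $\mathbb P_n$ be a law on real symmetric $n\times n$ matrices. Fix $\rho\in(0,1)$ and put $s=1-\rho^2$. We observe
$$H=Y+\sqrt s\,W,\qquad Y=\rho X,\tag{1}$$
where $X\sim\mathbb P_n$ and $W\sim\mathbb Q_n$ are independent. The degree-$D$ advantage is
$$\operatorname{Adv}_D=\sup_{1\le \deg q\le D}\frac{|\mathbb E_{\mathbb P_n}q-\mathbb E_{\mathbb Q_n}q|}{\sqrt{\operatorname{Var}_{\mathbb Q_n}q}},$$
and our hardness assumption is
$$D_n/\log n\to\infty,\qquad \operatorname{Adv}_{D_n}\le n^{o(1)}.\tag{2}$$

Let $\lambda=(\lambda_1<\dots<\lambda_n)$ be the spectrum of $H$. Fix $k$ and choose deterministic indices $i_1<\dots<i_k$. They may depend on $n$ and may lie in the bulk or at the edges. Let $V\in\mathbb R^{n\times k}$ contain the corresponding unit eigenvectors, with independent uniform signs. We write $\mathsf{Haar}$ for the uniform law on orthonormal $k$-frames, and $\Pi$ for an independent uniform permutation matrix.

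The paper establishes four results.

1. The density of $V$, given $X$ and the entire spectrum, is an explicit factor times a remainder whose logarithmic gradient is negligible.
2. After conditioning on finitely many noisy statistics, the rescaled eigenvectors have bounded Fisher information relative to a Gaussian law.
3. For every typical value of $(X,\lambda)$, the relabeled frame $\Pi V$ is close to $\mathsf{Haar}$ in total variation.
4. If $\mathbb P_n$ is relabeling invariant and (2) holds, then
$$d_{\rm TV}\big(\operatorname{Law}(\lambda,V),\ \operatorname{Law}(\lambda)\otimes\mathsf{Haar}\big)\to0 .$$
If the advantage vanishes, then $(\lambda,V)$ is indistinguishable from its GOE counterpart.

Sections 2–5 state these results in turn. Section 6 contains the proofs, and the Appendix contains a supporting Gaussian lemma.

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm and $\|\cdot\|$ is the operator norm. Constants may depend on $k$ and $\rho$. We use standard facts on Weyl's integration formula and on concentration for the GOE and the orthogonal group (Anderson, Guionnet and Zeitouni, 2010). We also use Hermite expansions, Wick's formula and hypercontractivity (Janson, 1997), and the Gaussian Poincaré and logarithmic Sobolev inequalities (Gross, 1975).

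## 2. Representation formula of the eigenvector density

Call a deterministic sequence $X=X_n$ *regular* if it has the following two properties.

- $\|X\|\le 2+o(1)$, and the empirical spectral distribution of $X$ converges to the semicircle law.
- For every complex neighborhood $\Omega$ of $[-2,2]$ there is a constant $C$ such that, for large $n$,
$$\big|a^{\mathsf T}g(X)b-\langle a,b\rangle\, n^{-1}\operatorname{tr}g(X)\big|\le Cn^{-1/3}\tag{3}$$
for all analytic $g$ with $|g|\le1$ on $\Omega$ and all $a,b\in\{e_1,\dots,e_n,\mathbf 1/\sqrt n\}$.

Assumption (2) is used only through the next lemma.

**Lemma 1.** *Under (2), there are sets $\mathcal X_n$ with $\mathbb P_n(\mathcal X_n)\to1$ such that every sequence $X_n\in\mathcal X_n$ is regular. Moreover, $\|H\|\le2+o_P(1)$.*

Now take $X$ deterministic. Put
$$\mu_a=\lambda_{i_a},\qquad \Lambda=\operatorname{diag}(\mu_1,\dots,\mu_k),\qquad B_j=V^{\mathsf T}Y^jV.$$
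Let $Y'$ and $H'$ be the compressions of $Y$ and $H$ to $V^\perp$. Define
$$U(B_1,B_2)=\frac{2\operatorname{tr}(\Lambda B_1)+|B_1|^2-2\operatorname{tr}B_2}{4s},\qquad f(V)=\log\int e^{-n|H'-Y'|^2/(4s)}\,dH'.$$
The integral is the uniform average over symmetric operators on $V^\perp$ whose spectrum consists of the other $n-k$ entries of $\lambda$.

**Theorem 1.** *Given $\lambda$, the density of $V$ with respect to $\mathsf{Haar}$ is proportional to $\exp\{nU(B_1,B_2)+f(V)\}$. If $X$ is regular, then*
$$\mathbb E|\nabla f(V)|^2=o(n),$$
*where the expectation is over $(\lambda,V)$.*

The gradient of the explicit term $nU$ is typically of order $n$. That of the remainder is $o(\sqrt n)$.

## 3. Normal approximation of eigenvectors

Call a deterministic sequence $(X,\lambda)$ *admissible* if $X$ is regular, $\max_a|\mu_a|\le2+o(1)$, and $\mathbb E[|\nabla f(V)|^2\mid\lambda]=o(n)$. In Sections 3 and 4, all probabilities are conditional on such a sequence.

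Let $nR_0$ be a $k\times k$ standard Wishart matrix with $n$ degrees of freedom, independent of $V$, and set
$$x=V(nR_0)^{1/2}\in\mathbb R^{n\times k}.$$
Denote the rows of $x$ by $x_i$. If $V$ were Haar distributed, $x$ would have the standard Gaussian law $\gamma$.

A covariance operator $\Sigma$ on $\mathbb R^{n\times k}$ consists of $k\times k$ blocks $\Sigma_{ij}$. We call it *$M$-flat* if $\|\Sigma\|\le M$ and
$$\max_{i,j}|\Sigma_{ij}-\delta_{ij}I|\le \frac M{n^{1/3}},\qquad \Big|\frac1n\sum_{i,j}\Sigma_{ij}-I\Big|\le \frac M{n^{1/3}},\qquad \Big|\frac1n\sum_i\Sigma_{ii}-I\Big|\le \frac M{n^{1/2}}.$$

**Theorem 2.** *Let $(X,\lambda)$ be admissible, and suppose that $\Lambda$ converges. There are a constant $c>0$, an auxiliary random variable $\theta$, and covariances $\Sigma(\theta)$ with the following property. Write*
$$P_\theta=\operatorname{Law}(x\mid\theta),\qquad N_\theta=\mathcal N(0,\Sigma(\theta)),\qquad r=\nabla\log\frac{dP_\theta}{dN_\theta}.$$
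*For each $\delta>0$, there are a constant $M$ and sets $\Theta=\Theta_n$ with $\liminf_n\mathbb P(\theta\in\Theta)\ge1-\delta$ such that:*

*(a) For $\theta\in\Theta$, the covariance $\Sigma(\theta)\succeq cI$ is $M$-flat, and $\mathbb E[|r|^2\mid\theta]\le M$.*

*(b) On $\{\theta\in\Theta\}$,*
$$r=r_0+n^{-1/2}\sum_{j=0}^2Y^jxA_j,\tag{4}$$
*where $\mathbb E|r_0|^2\to0$ and the random $k\times k$ matrices $A_j$ satisfy $\mathbb E[\mathbf 1_\Theta|A_j|^2]=O(1)$.*

**Remark 1.** Write $\lim\mu_a=2\cos t_a$. The proof shows that the covariance of the $a$-th column is approximately $s\,[(Y-z_a)(Y-\bar z_a)]^{-1}$, where $z_a=e^{\mathrm it_a}+\rho^2e^{-\mathrm it_a}$. This is the familiar Cauchy-shaped overlap profile (Benigni, 2020). It is far from the identity, so the relabeling in the next section is essential.

## 4. Normal approximation after relabeling

Let $h_\alpha$, for $\alpha\in\mathbb Z_{\ge0}^k$, be the orthonormal Hermite polynomials on $\mathbb R^k$, and let $|\alpha|$ denote the degree. Define
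$$a_\alpha(x)=n^{-1/2}\sum_{i=1}^nh_\alpha(x_i).$$

**Lemma 2.** *Under the assumptions of Theorem 2, for every fixed $D$ the vector $(a_\alpha(x))_{1\le|\alpha|\le D}$ converges in law to a standard Gaussian vector.*

To pass to total variation, we need a bound that covers all degrees. For $\tau\in(0,1)$ and $u\in\mathbb R^{n\times k}$, put
$$\psi_i=\big(\tau^{|\alpha|}h_\alpha(u_i)\big)_{\alpha\ne0}\in\ell^2,\qquad m=\frac1n\sum_i\psi_i,\qquad\Psi=\frac1n\sum_i\psi_i\otimes\psi_i.\tag{5}$$
Let $L_u^\tau$ be the density of $\Pi(\tau u+\sqrt{1-\tau^2}\,G)$ with respect to $\gamma$, where $G\sim\gamma$.

**Lemma 3.** *If $\|\Psi\|<1$, then*
$$\|L_u^\tau\|_{L^2(\gamma)}^2\le\exp\Big(\frac{n|m|^2+\operatorname{tr}\Psi}{1-\|\Psi\|}\Big).$$

The proof bounds a permanent by a complex Gaussian integral, a device used for permutation mixtures by Han and Niles-Weed (2024).

**Theorem 3.** *For every admissible sequence, $d_{\rm TV}(\operatorname{Law}(\Pi V),\mathsf{Haar})\to0$.*

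## 5. Spectral tests under low-degree hardness

We return to random $X\sim\mathbb P_n$. Relabeling invariance means that $\Pi X\Pi^{\mathsf T}$ has the same law as $X$.

**Theorem 4.** *Fix $k$ and $\rho\in(0,1)$, and assume (2).*

*(a) Without any symmetry assumption,*
$$\mathbb E\,d_{\rm TV}\big(\operatorname{Law}(\Pi V\mid X,\lambda),\mathsf{Haar}\big)\to0.$$

*(b) If $\mathbb P_n$ is relabeling invariant, then*
$$d_{\rm TV}\big(\operatorname{Law}(\lambda,V),\operatorname{Law}(\lambda)\otimes\mathsf{Haar}\big)\to0.$$

*(c) If, in addition, $\operatorname{Adv}_{D_n}\to0$, then the law of $(\lambda,V)$ is within $o(1)$ in total variation of its law under the GOE. Thus every test based on $(\lambda,V)$ has type I and type II errors summing to $1-o(1)$.*

**Remark 2.** Part (b) fails without symmetry, even for $k=1$. With symmetry, it fails for $k=\lceil C\log n\rceil$. Both facts follow from Chen and Li (2026, Theorem 1.4(a)). Theorem 4 settles the case of bounded $k$. We do not determine what happens in the range $1\ll k\ll\log n$.

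**Remark 3.** The degree in (2) cannot be lowered to $o(\log n)$. Take $X=b\,uu^{\mathsf T}+W_0$, with $u$ uniform on $\{\pm n^{-1/2}\}^n$, $W_0$ a GOE matrix, and $b$ a large constant. The standard formula for additive Gaussian models (Kunisky, Wein and Bandeira, 2022) gives
$$\operatorname{Adv}_D^2=\sum_{d=1}^D\frac{(nb^2/2)^d}{d!}\,\mathbb E\langle u,u'\rangle^{2d}\le Db^{2D},$$
where $u'$ is an independent copy of $u$. This is $n^{o(1)}$ for $D=o(\log n)$. Yet the top eigenvector of $H$ is close to $\pm u$, so its $\ell^1$ norm separates it from a uniform unit vector.

**Remark 4.** Consider an additive model $bS+W$ with a relabeling invariant signal $S$, such as sparse PCA or a planted submatrix. The noise in (1) only replaces $b$ by $\rho b$. So if (2) holds at strength $b$, then part (b) holds for the original model at strength $\rho b$, for every fixed $\rho\in(0,1)$.

## 6. Proofs

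### 6.1. Proof of Lemma 1

Every polynomial $q$ of degree at most $D_n$ satisfies
$$|\mathbb E\,q(X)|\le n^{o(1)}\big(\mathbb E\,q(W)^2\big)^{1/2}.\tag{6}$$
The same bound holds for $H$, because averaging over the noise increases neither the degree nor the $L^2(\mathbb Q_n)$ norm. Choose integers $J\le\log^2n$ with $J/\log n\to\infty$ and $16J\le D_n$.

Recall that $\mathbb P(\|W\|>2+t)\le2e^{-nt^2/4}$. Applying (6) to $\operatorname{tr}X^{2J}$ gives, for fixed $t>0$,
$$\mathbb P(\|X\|>2+t)\le n^{1+o(1)}\Big(\frac{2+o(1)}{2+t}\Big)^{2J}\to0.$$
The same holds for $H$.

Next apply (6) to $(n^{-1}\operatorname{tr}X^j-m_j)^2$, where $j$ is fixed and $m_j$ is the semicircle moment. This polynomial has $L^2(\mathbb Q_n)$ norm $O(n^{-2})$. Hence the empirical spectral distribution converges in probability.

It remains to prove (3). Let $t_j(y)=T_j(y/2)$ be the rescaled Chebyshev polynomials. They satisfy $|t_j(y)|\le\exp(j\sqrt{(|y|-2)_+})$, so $\mathbb E\|t_j(W)\|^{32}=O(1)$ for $j\le J$. Let $Z$ be the expression inside the absolute value in (3), with $g=t_j$. Under $\mathbb Q_n$, rotation invariance and concentration on $SO(n)$ give $\mathbb EZ^{32}=O(n^{-16})$. Applying (6) to $Z^{16}$ yields
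$$\mathbb P_n(|Z|>n^{-1/3})\le n^{-8/3+o(1)}.$$
A union bound covers all $a,b$ and all $j\le J$.

A function $g$ as in (3) has an expansion $\sum_j c_jt_j$ with $|c_j|\le2\kappa^{-j}$, where $\kappa>1$ depends only on $\Omega$. When $\|X\|\le2+o(1)$, the terms with $j>J$ contribute $O(\kappa^{-J/2})=o(1/n)$. This proves (3). $\square$

### 6.2. Proof of Theorem 1

**The density.** Put $Z=(I-VV^{\mathsf T})YV$. Then $|Z|^2=\operatorname{tr}B_2-|B_1|^2$ and
$$|H-Y|^2=|\Lambda-B_1|^2+2|Z|^2+|H'-Y'|^2.\tag{7}$$
By Weyl's formula, the full eigenvector matrix given $\lambda$ has density proportional to $e^{-n|H-Y|^2/(4s)}$ with respect to Haar measure. Integrating out the other eigenvectors proves the first claim.

Applying Weyl's formula also on $V^\perp$ shows that $(V,\mu,H')$ has joint density
$$c_n\,e^{-n|H-Y|^2/(4s)}\prod_{a<b}(\mu_b-\mu_a)\prod_a|\det(\mu_a-H')|\cdot\mathbf 1\{\mu_a=\lambda_{i_a}(H)\text{ for all }a\}.\tag{8}$$
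The reference measure is Haar in $V$ and Lebesgue in $(\mu,H')$. The constant $c_n$ does not depend on the indices.

**The gradient.** Along a curve $V(t)$, transport a basis of $V^\perp$ by $\dot V_\perp=-V\dot V^{\mathsf T}V_\perp$. Differentiating $f$ gives
$$\nabla f=-2\Gamma Z,\qquad\Gamma=\frac n{2s}\,\mathbb E[H'-Y'\mid V,\lambda].$$
Let $(y_j,w_j)$ be orthonormal eigenpairs of $Y'$, chosen measurably in $V$. Put $E_{ij}=w_i^{\mathsf T}(H'-Y')w_j$.

The conditional law of $H'$ is invariant under sign changes of the $w_j$. So $\Gamma$ is diagonal in this basis, with entries $\Gamma_j$, and
$$|\nabla f|^2=4\sum_i\omega_i\Gamma_i^2,\qquad\omega_i=|Z^{\mathsf T}w_i|^2,\qquad\sum_i\omega_i\le4k.\tag{9}$$
Here we used $\|Y\|\le2$, which holds for large $n$.

Given $(V,\lambda)$, the operator $H'$ has density proportional to $\exp\{n\operatorname{tr}(Y'H')/(2s)\}$ on its orbit. Under rotation in the plane of $w_i$ and $w_j$, the entries $H'_{ii},H'_{jj},H'_{ij}$ have derivatives $2H'_{ij}$, $-2H'_{ij}$ and $H'_{jj}-H'_{ii}$. Integration by parts against $H'_{ij}$ therefore gives
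$$\Gamma_i-\Gamma_j=\frac n{2s}(y_i-y_j)\,\mathbb E\Big[\frac nsE_{ij}^2-1\,\Big|\,V,\lambda\Big].\tag{10}$$

Fix $\eta\in(0,\rho)$ and put
$$\phi_t(y)=\frac{\eta^2}{(y-t)^2+\eta^2},\qquad S_i=\sum_j\phi_{y_i}(y_j).$$
Regularity and interlacing give $S_i\ge cn\eta^{3/2}$ for all $V$ and $i$, once $n$ is large. Averaging (10) over $j$ with weights $\phi_{y_i}(y_j)$, we obtain
$$\Gamma_i=\frac n{2sS_i}\,\mathbb E\big[\operatorname{tr}\big((H'-Y')\phi_{y_i}(Y')\big)+q_i\,\big|\,V,\lambda\big],\tag{11}$$
where
$$q_i=\sum_{j\ne i}\phi_{y_i}(y_j)(y_i-y_j)\Big(\frac nsE_{ij}^2-1\Big).$$

**The trace term.** Let $\mathcal G=(Y-t-\mathrm i\eta)^{-1}$. The resolvent of $Y'$, extended by zero, equals
$$\mathcal G-\mathcal GV(V^{\mathsf T}\mathcal GV)^{-1}V^{\mathsf T}\mathcal G.$$
Hence $(\phi_t(Y')\oplus0)-\phi_t(Y)$ has rank at most $2k$. Its norm is at most one, since both terms lie between $0$ and $I$. The trace in (11) is thus bounded in absolute value by
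$$A=\sup_{|t|\le2}|\operatorname{tr}(W\phi_t(Y))|+2k\|W\|.$$
The Gaussian process in the supremum and its $t$-derivative have variances $O_\eta(1)$. The one-dimensional Sobolev inequality gives $\mathbb EA^2=O_\eta(1)$. So the trace term contributes $O_\eta(1)$ to the expectation of (9).

**The quadratic term.** In (8), hold everything fixed except $\xi=(E_{ij})_{j\ne i}$. By (7), the dependence on $\xi$ is a product of three factors: the density of $\mathcal N(0,(s/n)I)$, the absolute value of a polynomial $\pi(\xi)$ of degree at most $2k$, and the indicator.

Write $\mathbb E_\xi$ for expectation under this Gaussian law. The Cauchy–Schwarz inequality and hypercontractivity give
$$\mathbb E_\xi[q_i^2|\pi|]\le C\,\mathbb E_\xi[q_i^2]\,\mathbb E_\xi|\pi|\le2C\eta^2S_i\,\mathbb E_\xi|\pi|.$$

Changing $\xi$ leaves a principal submatrix of $H'$ of codimension one unchanged. By interlacing, it changes the position of each $\mu_a$ in the spectrum of $H$ by at most one. So if the indicator in (8) is nonzero for a set of $\xi$ of positive measure, then almost every $\xi$ produces one of at most $3^k$ neighboring index tuples.

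For each such tuple, (8) is a probability density. Integrating the last display and summing over $i$ therefore gives
$$\mathbb E\sum_i\frac{\omega_iq_i^2}{S_i^2}\le3^k\cdot2C\eta^2\sup_V\sum_i\frac{\omega_i}{S_i}\le\frac{C'\sqrt\eta}n.$$
By (9), (11) and Jensen's inequality, $\mathbb E|\nabla f|^2\le C''n\sqrt\eta+O_\eta(1)$. Divide by $n$, let $n\to\infty$, and then let $\eta\to0$. $\square$

### 6.3. Proof of Theorem 2

**The score of $x$.** Put $R_j=x^{\mathsf T}Y^jx/n$ and $R=(R_0,R_1,R_2)$. By Theorem 1, $x$ has Lebesgue density proportional to $\exp\{-nF(R)+f(V(x))\}$, where $V(x)=x(x^{\mathsf T}x)^{-1/2}$ and
$$F(R)=\tfrac12\operatorname{tr}R_0-U\big(R_0^{-1/2}R_1R_0^{-1/2},\,R_0^{-1/2}R_2R_0^{-1/2}\big).$$
Let $\partial_jF$ be the symmetric gradient of $F$ in $R_j$. Define
$$\mathcal K_R(y)=2\sum_{j=0}^2y^j\,\partial_jF(R),\qquad K_Rx=2\sum_{j=0}^2Y^jx\,\partial_jF(R).$$
The logarithmic gradient of the density is $-K_Rx+r_0$. Since $f$ depends only on the span of $V$, we have $r_0=\nabla f(V)(nR_0)^{-1/2}$.

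Each fixed moment of $\|R_0\|$ and $\|R_0^{-1}\|$ is bounded for large $n$. Hence so is each fixed moment of $\nabla F(R)$, and $\mathbb E|r_0|^2\to0$. Integration by parts is valid: the density has Gaussian decay, has an integrable gradient, and is smooth off a set of codimension at least two.

**The limit of $R$.** Let $\nu_n(dy)=x^{\mathsf T}\mathbf 1_{dy}(Y)x/n$. These random matrix-valued measures are tight. Any subsequential limit $\nu$ is positive semidefinite, is supported on $[-2\rho,2\rho]$, and has total mass $I$. Along that subsequence, $\mathcal K_R$ converges jointly in law to a polynomial of the form
$$s\mathcal K(y)=y^2I-y(\Lambda+B)+B',\qquad B=\int y\,\nu(dy).$$
Here $\Lambda$ denotes its limit, and $B'$ is a function of $\nu$.

Integrate by parts against the vector field $\varphi\,g(Y)xA$. Here $g$ is a polynomial, $A$ is a fixed $k\times k$ matrix, and $\varphi$ is a smooth compactly supported function of finitely many moments of $\nu_n$. After division by $n$, the terms containing $\nabla\varphi$ or $r_0$ vanish in the limit. Since $\varphi$, $g$ and $A$ are arbitrary,
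$$\mathcal K(y)\,\nu(dy)=\sigma_\rho(dy)\,I\quad\text{almost surely},\tag{12}$$
where $\sigma_\rho$ is the semicircle law on $[-2\rho,2\rho]$.

Parametrize the complement of this interval conformally by $z=\zeta+\rho^2/\zeta$ with $|\zeta|>\rho$. Then $\int(z-y)^{-1}\sigma_\rho(dy)=1/\zeta$. The matrix $\mathcal S(z)=\int(z-y)^{-1}\nu(dy)$ is invertible there, because either it or its imaginary part is definite. By (12),
$$s\mathcal K(z)\mathcal S(z)=\frac s\zeta I+\int\big((z+y)I-\Lambda-B\big)\nu(dy)=\Big(\zeta+\frac1\zeta\Big)I-\Lambda.$$

Write the entries of $\Lambda$ as $2\cos t_a$. The $a$-th row of the right side vanishes at $\zeta=e^{\pm\mathrm it_a}$, to second order if these points coincide. The $a$-th row of $s\mathcal K(z)$ is a quadratic with leading coefficient $e_a^{\mathsf T}$, so these zeros determine it:
$$s\mathcal K(y)=\operatorname{diag}\big((y-z_a)(y-\bar z_a)\big),\qquad z_a=e^{\mathrm it_a}+\rho^2e^{-\mathrm it_a}.$$
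Since $\rho<1$, no $z_a$ lies in $[-2\rho,2\rho]$, and $\mathcal K$ is positive definite on that interval. Equation (12) now determines $\nu$. Consequently, $R$ converges in probability to a deterministic point $R^*$.

**Freezing the coefficients.** Choose a small closed ball $\mathcal B$ about $R^*$ and a complex neighborhood of $[-2\rho,2\rho]$. We may arrange that, for $\theta\in\mathcal B$ and large $n$, the function $\mathcal K_\theta^{-1}$ is analytic and uniformly bounded on this neighborhood, and uniformly positive definite at its real points. Set $\Sigma(\theta)=K_\theta^{-1}$ for $\theta\in\mathcal B$, and $\Sigma(\theta)=I$ otherwise. Then $cI\preceq\Sigma(\theta)\preceq CI$.

Let $\theta=R+n^{-1/2}\xi$, where $\xi=(\xi_0,\xi_1,\xi_2)$ is an independent standard Gaussian triple of symmetric matrices. Then $\mathbb P(\theta\in\mathcal B)\to1$. Conditioning on $\theta$ multiplies the density of $x$ by $e^{-n|R-\theta|^2/2}$. On $\{\theta\in\mathcal B\}$, this gives (4) with
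$$A_j=2\xi_j+2\sqrt n\,\big(\partial_jF(\theta)-\partial_jF(R)\big).$$

Each fixed moment of $\mathbf 1_{\mathcal B}A_j$ is bounded. Indeed, $\nabla F$ is Lipschitz near $\mathcal B$, and $|R-\theta|$ exceeds a fixed constant only with exponentially small probability. In particular, $\mathbb E[\mathbf 1_{\mathcal B}|r|^2]=O(1)$.

**Flatness.** Put $\bar\Sigma=n^{-1}\sum_i\Sigma_{ii}$. Applying (3) to the entries of $y\mapsto\mathcal K_\theta(\rho y)^{-1}$ gives
$$\max_{i,j}|\Sigma_{ij}-\delta_{ij}\bar\Sigma|+\Big|\frac1n\sum_{i,j}\Sigma_{ij}-\bar\Sigma\Big|\le Cn^{-1/3}.$$
For symmetric $A$, integration by parts under $P_\theta$ against the field $\Sigma(xA)$ gives
$$\operatorname{tr}\big((\mathbb E[R_0\mid\theta]-\bar\Sigma)A\big)=n^{-1}\mathbb E[\langle\Sigma(xA),r\rangle\mid\theta].$$
Since $\mathbb E|R_0-I|=O(n^{-1/2})$, it follows that $\mathbb E[\mathbf 1_{\mathcal B}|\bar\Sigma-I|]=O(n^{-1/2})$. Markov's inequality now produces the required set $\Theta\subset\mathcal B$. $\square$

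### 6.4. Proof of Lemma 2

We may assume $D\ge2$. Fix $\delta$, and take $M$ and $\Theta$ from Theorem 2. For $\theta\in\Theta$, the logarithmic Sobolev inequality gives $\operatorname{KL}(P_\theta\|N_\theta)\le M^2/2$. Hence, for any event $\mathcal E$,
$$P_\theta(\mathcal E)\le\frac{M^2/2+\log2}{\log(1/N_\theta(\mathcal E))}.\tag{13}$$
So the tightness and convergence statements of Lemma 4 in the Appendix transfer from $N_\theta$ to $P_\theta$, uniformly on $\Theta$. In particular, $a=(a_\alpha)_{1\le|\alpha|\le D}$ is tight, because $n|m|^2=\sum_{\alpha\neq0}\tau^{2|\alpha|}a_\alpha^2$ when $u=x$ in (5).

We use Stein's method. Fix $\alpha$ with $|\alpha|\ne2$, and choose $b$ with $\alpha_b\ge1$. Let $v(x)\in\mathbb R^{n\times k}$ have entries
$$v_{ib}=(n\alpha_b)^{-1/2}h_{\alpha-e_b}(x_i),$$
with all other columns zero. The Hermite recursion gives
$$\langle x,v\rangle-\operatorname{div}(\Sigma v)=a_\alpha-T,\qquad T=\sum_{i,c}(\Sigma_{ii}-I)_{cb}\frac{\partial v_{ib}}{\partial x_{ic}}.$$

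Since $|\alpha-e_b|\ne1$, parts (iii) and (iv) of Lemma 4 give, in probability,
$$T\to0,\qquad\langle\nabla a_\beta,\Sigma v\rangle\to\mathbf 1\{\alpha=\beta\},\qquad n^{-1/2}(\Sigma v)^{\mathsf T}Y^jx\to0\quad(j=0,1,2).\tag{14}$$

Introduce the cutoff
$$\chi=\chi_0\Big(n^{-1}\sum_i|x_i|^{2D}\Big)\,\chi_1(T).$$
Here $\chi_0$ and $\chi_1$ are smooth, compactly supported, and equal to one near the limits of their arguments. Then $\chi\to1$ in probability. On the support of $\chi$, the quantities $|v|$, $|\nabla a_\beta|$, $|x|^2/n$ and $|T|$ are bounded. Direct differentiation gives $|\nabla\chi|=O(n^{-1/(2D)}+n^{-1/3})$.

For $\varphi\in C_c^\infty$, integration by parts against $\chi\varphi(a)\Sigma v$ yields
$$\mathbb E\big[\mathbf 1_\Theta\,\chi\varphi(a)(a_\alpha-T)\big]=\mathbb E\big[\mathbf 1_\Theta\big\langle\nabla(\chi\varphi(a))+\chi\varphi(a)\,r,\ \Sigma v\big\rangle\big].$$
By (4), (14) and the Cauchy–Schwarz inequality, the term containing $r$ tends to zero. Apply bounded convergence to the other terms, and then let $\delta\to0$. This gives
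$$\mathbb E[a_\alpha\varphi(a)-\partial_\alpha\varphi(a)]\to0.$$

In every subsequential limit, the coordinates with $|\alpha|\ne2$ are therefore independent standard Gaussians, independent of the remaining coordinates. The remaining coordinates are linear functions of $\sqrt n(R_0-I)$. They have exactly the same joint law as under $\gamma$, so they too converge to independent standard Gaussians. $\square$

### 6.5. Proof of Lemma 3

By Mehler's formula, $\|L_u^\tau\|_2^2=\operatorname{per}(A)/n!$, where $A_{ij}=1+\langle\psi_i,\psi_j\rangle$. Let $g$ be a circular complex Gaussian vector with covariance $A$. Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues of $A/n$. Wick's formula and the arithmetic–geometric mean inequality give
$$\frac{\operatorname{per}A}{n!}=\frac1{n!}\mathbb E\prod_i|g_i|^2\le\frac1{n!}\mathbb E\Big(\frac{|g|^2}n\Big)^n=\sum_{d_1+d_2+\dots=n}\ \prod_j\kappa_j^{d_j}.$$

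The nonzero $\kappa_j$ are the nonzero eigenvalues of the block operator
$$\begin{pmatrix}1&m^{\mathsf T}\\ m&\Psi\end{pmatrix}.$$
The Schur complement, interlacing and the trace give, respectively,
$$1\le\kappa_1\le1+\frac{|m|^2}{1-\|\Psi\|},\qquad\kappa_2\le\|\Psi\|,\qquad\sum_{j\ge2}\kappa_j\le\operatorname{tr}\Psi.$$
The sum above is at most $\kappa_1^n\prod_{j\ge2}(1-\kappa_j)^{-1}$. The inequality $-\log(1-t)\le t/(1-t)$ completes the proof. $\square$

### 6.6. Proof of Theorem 3

By passing to subsequences, we may assume that $\Lambda$ converges. Let $\ell$ be the density of $\Pi x$ with respect to $\gamma$. Since $V(\Pi x)=\Pi V$, it is enough to prove that $\|\ell-1\|_{L^1(\gamma)}\to0$. Fix $\delta>0$, and take $M$ and $\Theta$ from Theorem 2.

**Extracting independent noise.** Choose $0<\varepsilon<\min(c,1)$ with $\varepsilon M\le\delta^2$, and put $\tau_0=\sqrt{1-\varepsilon}$. For $\theta\in\Theta$, realize $N_\theta$ as the law of
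$$x=\tau_0u+\sqrt\varepsilon\,G,\qquad u\sim\mathcal N\Big(0,\frac{\Sigma-\varepsilon I}{1-\varepsilon}\Big),$$
with $G\sim\gamma$ independent of $u$. Reweight the joint law of $(u,x)$ by $(dP_\theta/dN_\theta)(x)$. The new marginal of $x$ is $P_\theta$. Call the new marginal of $u$ $\tilde P_\theta$.

Apply the logarithmic Sobolev inequality for $\mathcal N(\tau_0u,\varepsilon I)$, conditionally on $u$. Under the reweighted law,
$$\mathbb E\operatorname{KL}\big(\operatorname{Law}(x\mid u)\,\|\,\mathcal N(\tau_0u,\varepsilon I)\big)\le\frac\varepsilon2\,\mathbb E[|r|^2\mid\theta]\le\frac{\delta^2}2.$$
By Pinsker's inequality, $P_\theta$ is within $\delta$ in total variation of the law of $\tau_0u+\sqrt\varepsilon\,G'$, where $u\sim\tilde P_\theta$ and $G'\sim\gamma$ are independent.

**Removing the high degrees.** Fix $\tau\in(\tau_0,1)$. In the notation of (5), let
$$\mathcal U=\{u:\ n|m|^2+\operatorname{tr}\Psi\le M',\ \|\Psi\|\le\tau\}.$$
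The Gaussian covariance of $u$ is flat, with a constant depending on $M$ and $\varepsilon$. By data processing, (13) also holds for the two marginals of $u$. Lemma 4(ii) thus lets us choose $M'$ so that $\tilde P_\theta(\mathcal U)\ge1-\delta$ for all $\theta\in\Theta$ and large $n$.

Define
$$L=\mathbb E\Big[\mathbf 1_\Theta\int_{\mathcal U}L_u^{\tau_0}\,\tilde P_\theta(du)\Big].$$
Then $\|\ell-L\|_1\le C\delta$, where $C$ is absolute.

The degree-$d$ Hermite component of $L_u^{\tau_0}$ is $(\tau_0/\tau)^d$ times that of $L_u^\tau$. By Lemma 3, there is a constant $M''$, independent of $n$ and $D$, such that
$$\|L\|_2\le M'',\qquad\|L-L^{\le D}\|_2\le M''(\tau_0/\tau)^D.$$
Fix $D$ so that the last bound is at most $\delta$.

**Identifying the low degrees.** The polynomial $L^{\le D}$ is invariant under permutations of the rows. Such polynomials are generated by power sums. So $L^{\le D}=p_n(a)$, where $a=(a_\alpha)_{1\le|\alpha|\le D}$ and $\deg p_n\le D$.

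Under $\gamma$, all moments of $a$ converge to those of a standard Gaussian vector $\mathfrak g$. Since $\|p_n(a)\|_2\le M''$, the coefficients of $p_n$ are bounded. Pass to a subsequence along which $p_n\to p$.

For continuous $\varphi$ with $|\varphi|\le1$, Lemma 2 gives $\int\varphi(a)\ell\,d\gamma\to\mathbb E\varphi(\mathfrak g)$. Therefore
$$\big|\mathbb E\,\varphi(\mathfrak g)(1-p(\mathfrak g))\big|\le\limsup_n\|\ell-p_n(a)\|_1\le(C+1)\delta.$$
Taking the supremum over $\varphi$, we find
$$\lim_n\|1-p_n(a)\|_1=\mathbb E|1-p(\mathfrak g)|\le(C+1)\delta.$$
Hence $\limsup_n\|\ell-1\|_1\le2(C+1)\delta$, and $\delta$ was arbitrary. $\square$

### 6.7. Proof of Theorem 4

The bound in Theorem 1 holds for every regular sequence, so it is uniform over $X\in\mathcal X_n$. By Lemma 1 and Markov's inequality, there are sets of pairs $(X,\lambda)$ of probability $1-o(1)$ from which every sequence is admissible. Theorem 3 holds uniformly on these sets. This proves (a).

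Under relabeling invariance, $(\lambda,V)$ and $(\lambda,\Pi V)$ have the same law. So (b) follows from (a).

For (c), we use Chen and Li (2026, Theorem 1.1). It states that for every fixed noise level there is a constant $C$ such that, if $D_n\ge C\log n$ and $\operatorname{Adv}_{D_n}=o(1)$, then the law of $\lambda$ is within $o(1)$ in total variation of the GOE spectral law. Under the GOE, $V$ is Haar distributed and independent of $\lambda$. Combining these facts with (b) proves (c). $\square$

## Appendix: Supporting lemma

**Lemma 4.** *Fix $M$, and let $x\sim\mathcal N(0,\Sigma)$. The following statements hold uniformly over $M$-flat $\Sigma$.*

*(i) For every polynomial $g$ on $\mathbb R^k$, the average $n^{-1}\sum_ig(x_i)$ converges in $L^2$ to the standard Gaussian mean of $g$.*

*(ii) For fixed $\tau\in(0,1)$, the quantities (5) with $u=x$ satisfy $\mathbb E(n|m|^2+\operatorname{tr}\Psi)=O(1)$ and $\|\Psi\|\le\tau^2+o_P(1)$.*

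*(iii) If $\beta\ne0$ and the deterministic numbers $c_i$ satisfy $\max_i|c_i|=O(n^{-1/3})$, then $n^{-1/2}\sum_ic_ih_\beta(x_i)=o_P(1)$.*

*(iv) Let $A$ be a deterministic $n\times n$ matrix with $\|A\|=O(1)$, and let $(|\beta|,|\beta'|)\ne(1,1)$. Then*
$$\frac1n\sum_{i,j}A_{ij}h_\beta(x_i)h_{\beta'}(x_j)=\begin{cases}n^{-1}\sum_{i,j}A_{ij},&\beta=\beta'=0,\\ \mathbf 1\{\beta=\beta'\}\,n^{-1}\operatorname{tr}A+o_P(1),&\text{otherwise.}\end{cases}$$

*Proof.* Put $\Delta_i=\Sigma_{ii}-I$. We repeatedly use the Poincaré inequality $\operatorname{Var}\Phi(x)\le M\,\mathbb E|\nabla\Phi(x)|^2$.

(i) The mean converges because $\max_i|\Delta_i|\to0$. The variance is $O(1/n)$.

(ii) Near $0$, the map $\Delta\mapsto d\mathcal N(0,I+\Delta)/d\mathcal N(0,I)$ is twice continuously differentiable into $L^2(\mathcal N(0,I))$. Parseval's identity gives
$$\sum_{\alpha\ne0}(\mathbb Ea_\alpha)^2\le Cn\Big(\Big|\frac1n\sum_i\Delta_i\Big|+\max_i|\Delta_i|^2\Big)^2=O(1).$$
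For $0<t<1$, Mehler's formula reads
$$\sum_\alpha t^{|\alpha|}h_\alpha(y)^2=(1-t^2)^{-k/2}\exp\Big(\frac{t|y|^2}{1+t}\Big).$$
Since $t/(1+t)<1/2$, the expectation of this sum at $y=x_i$ converges to its finite standard Gaussian value, uniformly in $i$. Use $\partial_bh_\alpha=\sqrt{\alpha_b}\,h_{\alpha-e_b}$ and any $t\in(\tau^2,1)$. The Poincaré inequality then gives $\sum_\alpha\tau^{2|\alpha|}\operatorname{Var}a_\alpha=O(1)$. Thus $\mathbb E\,n|m|^2=O(1)$.

Taking $t=\tau^2$ gives $\mathbb E\operatorname{tr}\Psi\to\sum_{\alpha\ne0}\tau^{2|\alpha|}$. By (i), the block of $\Psi$ indexed by $|\alpha|\le d$ converges to $\operatorname{diag}(\tau^{2|\alpha|})$. The expected trace of the complementary block tends to $\sum_{|\alpha|>d}\tau^{2|\alpha|}$. The norm of a positive operator is at most the sum of the norms of its two diagonal blocks. Letting $d\to\infty$ proves the bound on $\|\Psi\|$.

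(iii) We have $|\mathbb Eh_\beta(x_i)|\le C|\Delta_i|$, so the mean is $O(n^{-1/6})$. The variance is $O(n^{-2/3})$.

(iv) The case $\beta=\beta'=0$ is an identity. In the other cases, the squared gradient of the sum is at most
$$Cn^{-2}\max_i|\nabla h_\beta(x_i)|^2\sum_jh_{\beta'}(x_j)^2,$$
plus the same term with $\beta$ and $\beta'$ exchanged. Its expectation is $(\log n)^{O(1)}/n$, so the variance tends to zero.

To compute the mean, replace $x_i$ by $\tilde x_i=\Sigma_{ii}^{-1/2}x_i$. This changes the mean by $o(1)$, because $\|A\|=O(1)$ and $\max_i|\Delta_i|\to0$. Each $\tilde x_i$ is standard Gaussian. If $|\beta|\ne|\beta'|$, every term then has mean zero, by orthogonality of Wiener chaoses.

If $|\beta|=|\beta'|\ge2$, the diagonal terms contribute $\mathbf 1\{\beta=\beta'\}\,n^{-1}\operatorname{tr}A$. For $i\ne j$, we have $|\mathbb Eh_\beta(\tilde x_i)h_{\beta'}(\tilde x_j)|\le C|\Sigma_{ij}|^2$. So the off-diagonal terms contribute at most
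$$\frac Cn\max_{i\ne j}|\Sigma_{ij}|\cdot|A|\,|\Sigma|=O(n^{-1/3}).\qquad\square$$
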